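# ON A SHORT PROOF OF THE LIMIT THEOREMS FOR DISCRIMINATING BETWEEN LONG-RANGE DEPENDENCE AND A CHANGE IN MEAN

Claude

*Autonomous unpublished manuscript*

Berkes, Horváth, Kokoszka and Shao distinguish a change in mean from long-range dependence by splitting the sample at an estimated change-point and computing a CUSUM statistic on each part. We give a short proof of their two limit theorems. The original proof rests on an almost sure limit theorem for the Bartlett variance estimator, established in a separate paper. We use instead one variance bound, a telescoping sum over bandwidths and the monotonicity of a sum of squares. A single argument covers the null hypothesis and the alternative. It requires of the bandwidth only that $q(n)\to\infty$ and $q(n)/n\to0$, and it allows a change of fixed size.

## 1. Introduction.

This paper gives a short, self-contained proof of the two main results of Berkes, Horváth, Kokoszka and Shao [5], their Theorems 2.1 and 2.2.

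A weakly dependent series with a varying mean can imitate long memory, as Bhattacharya, Gupta and Waymire [6] showed for the Hurst effect. The test of [5] separates the two phenomena by cutting the sample at the CUSUM estimator $\hat k$ and testing each part for a constant mean. After a single change both parts look stationary and weakly dependent, while under long memory both statistics diverge. Baek and Pipiras [1] later proposed a test based on local Whittle estimation, which Characiejus, Kokoszka and Meng [7] extended to nonlinear series, and Gerstenberger [11] developed a Wilcoxon version. These papers study different statistics, and we know of no second proof of the theorems of [5].

The difficulty lies in the denominators. They are Bartlett estimators whose sample and bandwidth both depend on $\hat k$, so the convergence in probability proved by Giraitis, Kokoszka, Leipus and Teyssière [12] for nonrandom samples does not apply. In [5] this is overcome by the almost sure convergence theorem of [4], which needs a monotone bandwidth, a doubling condition and logarithmic restrictions on its growth. The change in mean is then handled by expanding each sample autocovariance into five terms.

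Our objective is to dispense with both steps. Up to end effects, the Bartlett estimator is a multiple of a sum of squared moving sums. This sum telescopes in the window length, so the triangle inequality controls all bandwidths at once. It increases with the number of windows, so finitely many sample sizes control all the others. A dyadic estimate disposes of the end effects. Finally, the square root of the estimator is a seminorm of the data, so the observations misplaced by $\hat k$ are removed by one more triangle inequality.

The individual tools are classical. The sum-of-squares form explains the positivity of the estimator [16] and its relation to overlapping batch means [15]; see Damerdji [9] and Flegal and Jones [10] for strong consistency in that setting. Ben Hariz [3] recently used this form to obtain an upper bound, uniform in the bandwidth, for functions of long memory Gaussian sequences. Luo et al. [14] control Bartlett estimators uniformly over estimated segments in a different change-point model. Our variance bound is the usual cumulant calculation (cf. [12]), and the telescoping sum is a form of the identity that makes Fejér's kernel an average of Dirichlet kernels. The monotonicity argument is Pólya's and the dyadic estimate is Kolmogorov's. The numerators are treated essentially as in [5]. What we contribute is the combination of these tools in Lemma A.2 and Proposition A.1.

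Section 2 states the assumptions and the theorems, and Section 3 compares the two proofs and gives examples. All proofs of the theorems are in the appendices. They use no result of [4], [5] or [12].

## 2. Assumptions and the limit theorems.

Throughout, $\{Y_i\}$ is a fourth-order stationary sequence with mean zero. Its covariances and fourth-order cumulants are $\gamma_j=EY_0Y_j$ and

$$\kappa(h,r,s)=EY_0Y_hY_rY_s-\gamma_h\gamma_{r-s}-\gamma_r\gamma_{h-s}-\gamma_s\gamma_{h-r}. \tag{2.1}$$

We write $W_H$ for fractional Brownian motion with $EW_H^2(t)=t^{2H}$, so that $W=W_{1/2}$ is a Wiener process. The two dependence conditions are those of [5].

ASSUMPTION 2.1. For some $\sigma>0$, $n^{-1/2}\sum_{1\le j\le nt}Y_j\xrightarrow{d}\sigma W(t)$ in $D[0,1]$, and

$$\sum_j|\gamma_j|<\infty,\qquad \sup_h\sum_{r,s}|\kappa(h,r,s)|<\infty.$$

ASSUMPTION 2.2. For some $1/2<H<1$ and $c_H,c_0>0$, $n^{-H}\sum_{1\le j\le nt}Y_j\xrightarrow{d}c_HW_H(t)$ in $D[0,1]$, and

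$$\gamma_j\sim c_0j^{2H-2},\qquad \sup_h\sum_{|r|,|s|\le n}|\kappa(h,r,s)|=O(n^{2H-1}).$$

The hypotheses about the observations $X_1,\dots,X_n$ are

$\mathrm H_0$: $X_i=\mu+Y_i+\Delta\,\mathbf 1\{i>k^*\}$, where $\{Y_i\}$ satisfies Assumption 2.1;

$\mathrm H_A$: $X_i=\mu+Y_i$, where $\{Y_i\}$ satisfies Assumption 2.2.

The bandwidth $q(\cdot)$ takes nonnegative integer values (for real values see Example 3.3) and satisfies

$$q(n)\to\infty,\qquad q(n)/n\to0. \tag{2.2}$$

For integers $0\le a<b\le n$, put $\ell=b-a$ and let $\bar X$ be the mean of $X_{a+1},\dots,X_b$. The Bartlett estimator and the CUSUM statistic of this segment are

$$s^2(a,b)=\frac1\ell\sum_{a<i,j\le b}\Big(1-\frac{|i-j|}{q(\ell)+1}\Big)_+(X_i-\bar X)(X_j-\bar X), \tag{2.3}$$

$$T(a,b)=\frac1{\ell^{1/2}s(a,b)}\max_{a<k\le b}\Big|\sum_{a<i\le k}(X_i-\bar X)\Big|. \tag{2.4}$$

We set $T(a,b)=0$ if $s(a,b)=0$. Let $\hat k$ be the smallest $k\in\{1,\dots,n\}$ that maximizes $|\sum_{i\le k}X_i-(k/n)\sum_{i\le n}X_i|$. The statistics of [5] are

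$$T_{n,1}=T(0,\hat k),\qquad T_{n,2}=T(\hat k,n),\qquad M_n=\max\{T_{n,1},T_{n,2}\}.$$

Under $\mathrm H_0$ the time and size of the change may depend on $n$, subject to

$$k^*=[n\theta]\quad\text{for some }0<\theta<1,\qquad n\Delta^2\to\infty. \tag{2.5}$$

THEOREM 2.1. *Under $\mathrm H_0$, (2.2) and (2.5),*

$$(T_{n,1},T_{n,2})\xrightarrow{d}\Big(\sup_{0\le t\le1}|B^{(1)}(t)|,\ \sup_{0\le t\le1}|B^{(2)}(t)|\Big)$$

*for two independent Brownian bridges $B^{(1)}$ and $B^{(2)}$.*

The proof is in Appendix B.

COROLLARY 2.1. *Under the same conditions, $M_n\xrightarrow{d}\max_{u=1,2}\sup_{0\le t\le1}|B^{(u)}(t)|$.*

To state the limit under $\mathrm H_A$, define for $f\in C[0,1]$ and $0\le u<v\le1$

$$\Phi(f;u,v)=\frac1{\sqrt{v-u}}\sup_{u\le t\le v}\Big|f(t)-f(u)-\frac{t-u}{v-u}\big(f(v)-f(u)\big)\Big|.$$

This functional is jointly continuous in $(f,u,v)$. Let $\xi$ be the smallest maximizer on $[0,1]$ of $|B_H|$, where $B_H(t)=W_H(t)-tW_H(1)$.

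THEOREM 2.2. *Under $\mathrm H_A$ and (2.2),*

$$\bigg(\Big(\frac{q(\hat k)}n\Big)^{H-1/2}T_{n,1},\ \Big(\frac{q(n-\hat k)}n\Big)^{H-1/2}T_{n,2}\bigg)\xrightarrow{d}\big(\Phi(W_H;0,\xi),\ \Phi(W_H;\xi,1)\big).$$

*In particular, $T_{n,1}$, $T_{n,2}$ and $M_n$ tend to infinity in probability.*

The proof is in Appendix C.

REMARK 2.1. These statements contain Theorems 2.1 and 2.2 of [5], which have the same conclusions and further hypotheses. There $q$ is nondecreasing and $\sup_kq(2^{k+1})/q(2^k)<\infty$. Under $\mathrm H_0$ it is also assumed that

$$q(n)(\log n)^4=O(n),\qquad q(n)\Delta^2=O(1),\qquad \Delta^2|\hat k-k^*|=O_P(1), \tag{2.6}$$

and under $\mathrm H_A$ that $q(n)=O(n(\log n)^{-7/(4-4H)})$.

## 3. Discussion and examples.

The proof in [5] treats the Bartlett estimator separately under the two hypotheses and on the two sides of $\hat k$. Here all four cases are instances of Proposition A.1, which allows an arbitrary random segment of length comparable to $n$. That proposition and its two lemmas replace the theorem of [4], together with Lemmas B.1, B.3 and C.2 of [5] and the expansion in Proposition D.1 on which Lemma B.3 relies. No almost sure convergence or coupling is needed.

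The following examples show what else the argument covers.

EXAMPLE 3.1. Let $\Delta\ne0$ be fixed. Theorem 2.1 applies. This case is excluded in [5], since $q(n)\to\infty$ and $q(n)\Delta^2=O(1)$ force $\Delta\to0$.

EXAMPLE 3.2. Let the bandwidth of a segment be an integer $\hat q$ computed from the data in any way, with $\hat q\xrightarrow{P}\infty$ and $\hat q/n\xrightarrow{P}0$. There is then a nonrandom $Q=o(n)$ with $P(\hat q+1\le Q)\to1$. The proof of Proposition A.1 uses nothing else about the bandwidth, so both theorems hold with $\hat q$ in place of $q(\cdot)$.

EXAMPLE 3.3. Suppose $q\ge1$ is not an integer, and the weights $1-j/(q+1)$ are used at the lags $0\le j\le m=[q]$. With $\lambda=(m+1)\{1-m/(q+1)\}\in[1,2)$,

$$1-\frac j{q+1}=\lambda\Big(1-\frac j{m+1}\Big)+(1-\lambda)\Big(1-\frac jm\Big).$$

The estimator is therefore an affine combination, with bounded coefficients, of those with bandwidths $m$ and $m-1$. Hence (A.7) below remains true, and so do both theorems.

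## APPENDIX A

**The Bartlett estimator on a random segment.** We treat the two assumptions together by putting $H=1/2$, $c=\sigma$ under Assumption 2.1 and $c=c_H$ under Assumption 2.2. The letter $C$ denotes constants that depend only on the law of $\{Y_i\}$. In both cases, for every finite nonempty set $J$ of integers and every $n\ge1$,

$$\sum_{j\in J}|\gamma_j|\le C|J|^{2H-1},\qquad \sup_h\sum_{|r|,|s|\le n}|\kappa(h,r,s)|\le Cn^{2H-1}. \tag{A.1}$$

For $H>1/2$, the first bound follows from $|\gamma_j|\le C(1+|j|)^{2H-2}$, whose right side decreases in $|j|$.

Let $S_k=Y_1+\dots+Y_k$, $S_0=0$, and let $Z_n$ be the polygonal function with $Z_n(k/n)=S_k/(cn^H)$. Since $W_H$ is continuous, the assumed convergence in $D[0,1]$ gives

$$Z_n\xrightarrow{d}W_H\qquad\text{in }C[0,1]. \tag{A.2}$$

LEMMA A.1. *If $1\le m\le n$ and $A$ is a set of pairs $(i,j)\in\{1,\dots,n\}^2$ with $|i-j|<m$, then*

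$$\operatorname{Var}\Big(\sum_{(i,j)\in A}Y_iY_j\Big)\le C(nm)^{2H}. \tag{A.3}$$

*Moreover, $ES_m^4\le Cm^{4H}$, and $v_m=ES_m^2$ satisfies $m^{-2H}v_m\to c^2$.*

PROOF. By (2.1),

$$\operatorname{Cov}(Y_iY_j,Y_kY_l)=\gamma_{i-k}\gamma_{j-l}+\gamma_{j-k}\gamma_{i-l}+\kappa(j-i,k-i,l-i).$$

Fix $(i,j)$ and sum the absolute values over $(k,l)\in A$, first over the fewer than $2m$ values of $l$ and then over $k$. By (A.1), each product contributes at most $Cm^{2H-1}n^{2H-1}$, and the cumulant at most $Cn^{2H-1}$. Since $|A|\le2nm$, this proves (A.3).

Taking $n=m$ and all pairs gives $\operatorname{Var}(S_m^2)\le Cm^{4H}$. Also $v_m\le Cm^{2H}$ by (A.1), so $ES_m^4\le Cm^{4H}$. Thus $m^{-2H}S_m^2$ is uniformly integrable, and (A.2) yields $m^{-2H}v_m\to c^2$. □

The next lemma concerns the squared moving sums and the largest short sum,

$$V_m(k)=\sum_{0\le t<k}(S_{t+m}-S_t)^2,\qquad R_m=\max\{|S_v-S_u|:0\le u\le v\le2n,\ v-u\le m\}.$$

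LEMMA A.2. *Let $p=p_n$ be random positive integers such that $p\xrightarrow{P}\infty$ and $p\le Q$, where $Q=o(n)$ is nonrandom. Then*

$$\max_{0\le k\le n}\big|p^{-2H}V_p(k)-c^2k\big|=o_P(n) \tag{A.4}$$

*and*

$$p^{1/2-H}R_p=o_P(n^{1/2}). \tag{A.5}$$

PROOF. We may assume $Q\le n$. Fix $x\in[0,1]$, and put $k=[nx]$ and $D_m=V_m(k)-V_{m-1}(k)$, where $V_0=0$. Lengthening a window by one observation adds exactly the products that involve this observation. So $D_m$ is the sum of $Y_iY_j$ over the pairs with

$$|i-j|<m,\qquad m\le\max(i,j)<m+k.$$

For $m\le Q$ all these indices lie in $[1,2n]$, and (A.3) gives $E|D_m-ED_m|\le C(nm)^H$. Since $EV_m(k)=kv_m$, we have, whatever the value of $p$,

$$p^{-2H}|V_p(k)-kv_p|=p^{-2H}\Big|\sum_{1\le m\le p}(D_m-ED_m)\Big|\le\sum_{1\le m\le Q}m^{-2H}|D_m-ED_m|.$$

The right side does not involve $p$, and its expectation is at most

$$Cn^H\sum_{1\le m\le Q}m^{-H}\le Cn^HQ^{1-H}=o(n).$$

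As $p^{-2H}v_p\xrightarrow{P}c^2$, it follows that

$$\frac{V_p([nx])}{np^{2H}}\xrightarrow{P}c^2x. \tag{A.6}$$

The left side of (A.6) is nondecreasing in $x$. If it is within $\varepsilon$ of the limit at $x=0,1/N,\dots,1$, then it is within $\varepsilon+c^2/N$ of the limit on all of $[0,1]$. This proves (A.4).

For (A.5), let $G_j$ be the largest absolute sum of the $Y_i$ over a dyadic block $(r2^j,(r+1)2^j]\subset(0,2n]$. There are at most $2n2^{-j}$ such blocks. Bounding $G_j^4$ by the sum of the fourth powers, we get from Lemma A.1

$$EG_j\le C(n2^{-j})^{1/4}2^{jH}.$$

Every interval of integers is a disjoint union of dyadic blocks, with at most two of each length. Since $H\ge1/2$,

$$p^{1/2-H}R_p\le2p^{1/2-H}\sum_{2^j\le p}G_j\le2\sum_{2^j\le Q}2^{j(1/2-H)}G_j.$$

The last sum has expectation at most $Cn^{1/4}\sum_{2^j\le Q}2^{j/4}\le C(nQ)^{1/4}=o(n^{1/2})$. □

PROPOSITION A.1. *Suppose that (2.2) and one of Assumptions 2.1 and 2.2 hold. Let $0\le a<b\le n$ be random integers such that $\ell=b-a$ satisfies $n/\ell=O_P(1)$. Suppose that*

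$$X_i=\nu+Y_i+e_i\quad(a<i\le b),\qquad \sum_{a<i\le b}|e_i|=o_P(n^{1/2}),$$

*where $\nu$ does not depend on $i$. Then*

$$q(\ell)^{1/2-H}s(a,b)\xrightarrow{P}c \tag{A.7}$$

*and*

$$\big(q(\ell)/n\big)^{H-1/2}T(a,b)=\Phi(Z_n;a/n,b/n)+o_P(1). \tag{A.8}$$

PROOF. Put $p=q(\ell)+1$. By (2.2), Lemma A.2 applies with $Q=1+\max_{k\le n}q(k)$. For a finitely supported sequence $x$, let

$$\|x\|^2=\sum_{t\in\mathbb Z}(x_{t+1}+\dots+x_{t+p})^2=\sum_{i,j}(p-|i-j|)_+\,x_ix_j.$$

The two expressions agree because $(p-|i-j|)_+$ windows of length $p$ contain both $i$ and $j$. The first shows that $\|\cdot\|$ obeys the triangle inequality. Write $\mathbf 1$ for the indicator of $(a,b]$, and use bars for means over this segment. The second expression gives

$$\|x\|\le p^{1/2}\sum_i|x_i|,\qquad \|\mathbf 1\|\le p\,\ell^{1/2},$$

and, by (2.3),

$$(\ell p)^{1/2}s(a,b)=\|(X-\bar X)\mathbf 1\|=\|Y\mathbf 1-\bar Y\mathbf 1+(e-\bar e)\mathbf 1\|. \tag{A.9}$$

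The last two terms in (A.9) have norm $o_P(n^{1/2}p^H)$. Indeed, by (A.2),

$$\|\bar Y\mathbf 1\|\le p\,\ell^{-1/2}|S_b-S_a|=n^{1/2}p^H(p/n)^{1-H}O_P(1),$$

and

$$\|(e-\bar e)\mathbf 1\|\le2p^{1/2}\sum_{a<i\le b}|e_i|=o_P(n^{1/2}p^{1/2}).$$

For the first term, compare the two sums of squares $\|Y\mathbf 1\|^2$ and $V_p(b)-V_p(a)$. Their terms with $a\le t\le b-p$ coincide. Each sum has at most $2p$ other nonzero terms, and each of these is at most $R_p^2$. The sums therefore differ by at most $2pR_p^2$, and Lemma A.2 gives

$$\|Y\mathbf 1\|^2=p^{2H}\{c^2\ell+o_P(n)\}.$$

Dividing (A.9) by $\ell^{1/2}p^H$, we obtain (A.7), because $n/\ell=O_P(1)$ and $p/q(\ell)\xrightarrow{P}1$.

Replacing $X$ by $Y$ changes the maximum in (2.4) by at most $2\sum|e_i|=o_P(n^{1/2})$. Since $Z_n$ is polygonal, the maximum for $Y$ equals $cn^{H-1/2}\ell^{1/2}\Phi(Z_n;a/n,b/n)$. Hence, on the event $s(a,b)>0$, whose probability tends to one,

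$$T(a,b)=\frac{cn^{H-1/2}}{s(a,b)}\{\Phi(Z_n;a/n,b/n)+o_P(1)\}.$$

The term in braces is $O_P(1)$ by (A.2), so (A.8) follows from (A.7). □

## APPENDIX B

**Proof of Theorem 2.1.** Here $H=1/2$ and $c=\sigma$. We need only the following fact about $\hat k$.

LEMMA B.1. *Under $\mathrm H_0$ and (2.5),*

$$|\Delta|\,|\hat k-k^*|=o_P(n^{1/2})\qquad\text{and}\qquad \hat k/n\xrightarrow{P}\theta. \tag{B.1}$$

Under the hypotheses of [5] there is nothing to prove, since (2.5) and the last condition in (2.6) give (B.1) at once. The proof below serves only to remove that condition. It is a standard argument for CUSUM estimators; see [2] and [8] for sharper rates.

PROOF. Put $\theta_n=k^*/n$, $\hat t=\hat k/n$ and $\lambda_n=n^{1/2}|\Delta|/\sigma\to\infty$. Up to a factor $\pm\sigma n^{1/2}$, the CUSUM of the $X_i$ at $t=k/n$ is $U_n(t)+\lambda_ng_n(t)$, where

$$U_n(t)=\pm\{Z_n(t)-tZ_n(1)\},\qquad g_n(t)=\min(t,\theta_n)\{1-\max(t,\theta_n)\}.$$

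The signs depend only on that of $\Delta$, so $U_n$ is tight in $C[0,1]$. Since $g_n\ge0$ and $\lambda_ng_n(\theta_n)\to\infty$, with probability tending to one the largest absolute value of $U_n+\lambda_ng_n$ is attained where this function is positive. On that event, comparison of its values at $\hat t$ and $\theta_n$ gives

$$\min(\theta_n,1-\theta_n)\,\lambda_n|\hat t-\theta_n|\le\lambda_n\{g_n(\theta_n)-g_n(\hat t)\}\le U_n(\hat t)-U_n(\theta_n).$$

The right side is $O_P(1)$, so $\hat t-\theta_n\xrightarrow{P}0$. By tightness the right side is then $o_P(1)$. Thus $\lambda_n|\hat t-\theta_n|=o_P(1)$, which is the first relation in (B.1). □

We now apply Proposition A.1 to the two segments. On $(0,\hat k]$ take $\nu=\mu$ and $e_i=\Delta\mathbf 1\{i>k^*\}$. On $(\hat k,n]$ take $\nu=\mu+\Delta$ and $e_i=-\Delta\mathbf 1\{i\le k^*\}$. In both cases $\sum|e_i|\le|\Delta||\hat k-k^*|$, so (B.1) supplies the hypotheses. Since $(Z_n,\hat k/n)\xrightarrow{d}(W,\theta)$, relation (A.8) and the continuity of $\Phi$ yield

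$$(T_{n,1},T_{n,2})\xrightarrow{d}\big(\Phi(W;0,\theta),\ \Phi(W;\theta,1)\big).$$

The coordinates of the limit depend on the increments of $W$ over $[0,\theta]$ and $[\theta,1]$, respectively, so they are independent. By Brownian scaling, each is distributed as the supremum of the absolute value of a Brownian bridge. □

## APPENDIX C

**Proof of Theorem 2.2.** To pass to the limit in $\hat k/n$ we need the maximizer of $|B_H|$ to be unique, a point left implicit in Lemma C.1 of [5]. We use two standard facts.

(a) For distinct $t_1,\dots,t_r>0$, every nontrivial linear combination of $W_H(t_1),\dots,W_H(t_r)$ has positive variance. Indeed, by the spectral representation ([17], Section 7.2), the variance of $\sum_j\alpha_jW_H(t_j)$ is a positive multiple of $\int|\sum_j\alpha_j(e^{iyt_j}-1)|^2|y|^{-1-2H}\,dy$.

(b) Let $G$ be a Gaussian process with continuous paths on a $\sigma$-compact metric space, with $\operatorname{Var}(G(x)-G(y))\ne0$ for $x\ne y$. Then almost surely $G$ attains its supremum at no more than one point (Kim and Pollard [13], Lemma 2.6).

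LEMMA C.1. *Under $\mathrm H_A$, $(Z_n,\hat k/n)\xrightarrow{d}(W_H,\xi)$, and $0<\xi<1$ almost surely.*

PROOF. By (a), $B_H(1/2)\ne0$ almost surely, while $B_H(0)=B_H(1)=0$. Hence all maximizers of $|B_H|$ lie in $(0,1)$. Again by (a), the process $G(\epsilon,t)=\epsilon B_H(t)$ on $\{-1,1\}\times(0,1)$ satisfies the hypothesis of (b). So $\xi$ is almost surely the only maximizer.

Let $\tau(f)$ be the smallest maximizer of $|f(t)-tf(1)|$. By compactness of $[0,1]$, $\tau$ is continuous at every $f\in C[0,1]$ for which the maximizer is unique. Since $Z_n$ is polygonal, $\hat k/n=\tau(Z_n)$ unless $Z_n(t)\equiv tZ_n(1)$, and this event has probability tending to zero by (A.2). The continuous mapping theorem completes the proof. □

By Lemma C.1, $n/\hat k$ and $n/(n-\hat k)$ are $O_P(1)$. Proposition A.1 therefore applies to $(0,\hat k]$ and $(\hat k,n]$ with $\nu=\mu$ and $e_i=0$. It shows that the vector in Theorem 2.2 equals

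$$\big(\Phi(Z_n;0,\hat k/n),\ \Phi(Z_n;\hat k/n,1)\big)+o_P(1).$$

By Lemma C.1 and the continuity of $\Phi$, this converges in distribution to $(\Phi(W_H;0,\xi),\Phi(W_H;\xi,1))$.

Finally, (a) implies that almost surely $W_H$ is not affine on any interval with rational endpoints. Both coordinates of the limit are thus almost surely positive. Since $\max_{k\le n}q(k)/n\to0$ and $H>1/2$, the statistics $T_{n,1}$, $T_{n,2}$ and $M_n$ tend to infinity in probability. □

## REFERENCES

[1] BAEK, C. and PIPIRAS, V. (2012). Statistical tests for a single change in mean against long-range dependence. *J. Time Ser. Anal.* **33** 131–151.

[2] BAI, J. (1994). Least squares estimation of a shift in linear processes. *J. Time Ser. Anal.* **15** 453–472.

[3] BEN HARIZ, S. (2026). A functional Breuer–Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.

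[4] BERKES, I., HORVÁTH, L., KOKOSZKA, P. and SHAO, Q.-M. (2005). Almost sure convergence of the Bartlett estimator. *Period. Math. Hungar.* **51** 11–25.

[5] BERKES, I., HORVÁTH, L., KOKOSZKA, P. and SHAO, Q.-M. (2006). On discriminating between long-range dependence and changes in mean. *Ann. Statist.* **34** 1140–1165.

[6] BHATTACHARYA, R. N., GUPTA, V. K. and WAYMIRE, E. (1983). The Hurst effect under trends. *J. Appl. Probab.* **20** 649–662.

[7] CHARACIEJUS, V., KOKOSZKA, P. and MENG, X. (2024). Estimation of the long-run variance of nonlinear time series with an application to change point analysis. arXiv:2404.02643.

[8] CSÖRGŐ, M. and HORVÁTH, L. (1997). *Limit Theorems in Change-Point Analysis.* Wiley, Chichester.

[9] DAMERDJI, H. (1994). Strong consistency of the variance estimator in steady-state simulation output analysis. *Math. Oper. Res.* **19** 494–512.

[10] FLEGAL, J. M. and JONES, G. L. (2010). Batch means and spectral variance estimators in Markov chain Monte Carlo. *Ann. Statist.* **38** 1034–1070.

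[11] GERSTENBERGER, C. (2018). Robust discrimination between long-range dependence and a change in mean. arXiv:1804.01268.

[12] GIRAITIS, L., KOKOSZKA, P., LEIPUS, R. and TEYSSIÈRE, G. (2003). Rescaled variance and related tests for long memory in volatility and levels. *J. Econometrics* **112** 265–294.

[13] KIM, J. and POLLARD, D. (1990). Cube root asymptotics. *Ann. Statist.* **18** 191–219.

[14] LUO, X., XU, C., XU, H., MADRID PADILLA, C. M. and WANG, D. (2026). Optimal detection of general moment changes: Simultaneous mean and covariance change detection and beyond. arXiv:2609.36594.

[15] MEKETON, M. S. and SCHMEISER, B. (1984). Overlapping batch means: Something for nothing? In *Proceedings of the 1984 Winter Simulation Conference* 227–230.

[16] NEWEY, W. K. and WEST, K. D. (1987). A simple, positive semi-definite, heteroskedasticity and autocorrelation consistent covariance matrix. *Econometrica* **55** 703–708.

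[17] SAMORODNITSKY, G. and TAQQU, M. S. (1994). *Stable Non-Gaussian Random Processes.* Chapman and Hall, New York.
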